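\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dSMS}{d\text{-}\mathsf{SMS}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
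\DeclareMathOperator{\SMC}{\mathsf{SMC}}

\title[Simple-minded systems and dual exceptional sequences]{Simple-minded systems in negative cluster categories\\ and dual exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a hereditary algebra of Dynkin type and $d\ge1$. Iyama and Jin proved that the $d$-simple-minded systems of the negative cluster category $\C_{-d}(H)$ correspond to the simple-minded collections in a fundamental domain and to the silting objects in $\D^{[1-d,0]}$, and so are counted by the positive Fuss--Catalan number. We give a short proof of these bijections. It rests on one elementary construction, the Gram--Schmidt process for exceptional sequences, and needs neither the silting-$t$-structure correspondence nor functorial finiteness.
\end{abstract}

\maketitle

\section{Introduction}

The generalized cluster complex $\Delta^d(\Phi)$ of Fomin and Reading \cite{FR} extends the cluster combinatorics of a finite root system $\Phi$ to any parameter $d\ge1$. Its maximal simplices are modelled by the cluster tilting objects of a $(d+1)$-Calabi--Yau cluster category \cite{T,Z}, and thereby by certain silting objects \cite{BRT1}.

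In negative Calabi--Yau dimension, the role of cluster tilting objects is taken by $d$-simple-minded systems ($d$-SMSs) \cite{KL,CSP}, and that of silting objects by simple-minded collections (SMCs). Iyama and Jin \cite{IJ} showed that the $d$-SMSs of a negative cluster category of Dynkin type model the positive maximal simplices of $\Delta^d(\Phi)$. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Counting $d$-simple-minded systems}\label{sec:intro1}
Throughout, $k$ is any field, $H$ is a finite-dimensional hereditary $k$-algebra of Dynkin type (not necessarily simply laced), and $d\ge1$. Let $\Phi$ be the root system of $H$, and $W$ its Weyl group, with rank $n$, Coxeter number $h$ and exponents $e_1,\dots,e_n$. The vertices of $\Delta^d(\Phi)$ are the coloured positive roots $(\beta,l)$, $1\le l\le d$, and the negative simple roots. A simplex is \emph{positive} if it contains no negative simple root.

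Put $\D:=\D^{\rm b}(\modu H)$, and let $\nu:=-\otimes^{\mathbf L}_HDH$ be its Serre functor, where $D$ is the $k$-dual. The \emph{negative cluster category} is the orbit category
\[\C=\C_{-d}(H):=\D/F,\qquad F:=\nu[d].\]
It is triangulated, and the projection $\pi\colon\D\to\C$ is a triangle functor \cite{K}.

\begin{Thm}[{\cite[Theorem 1.1]{IJ}}; Theorem \ref{thm:count}]\label{thm:A}
The $d$-SMSs of $\C$ are in bijection with the positive maximal simplices of $\Delta^d(\Phi)$. Their number is
\[C_d^+(W):=\prod_{i=1}^n\frac{dh+e_i-1}{e_i+1}.\]
\end{Thm}

The number had been found earlier for $d=1$ in \cite{CS} and for type $A$ in \cite{J}. The substance of Theorem \ref{thm:A} lies in the next result. Let $\D^{\le a}$ and $\D^{\ge a}$ consist of the complexes with cohomology in degrees $\le a$ and $\ge a$ respectively, and set
\[\D^{[1-d,0]}:=\D^{\le0}\cap\D^{\ge1-d},\qquad \F:=\D^{\le0}\cap\nu\D^{\ge1-d}.\]
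The subcategory $\F$, written $\D_-^{[-d,0]}$ in \cite{IJ}, is a fundamental domain for $\C$. We write $\silt\D$, $\SMC\D$ and $\dSMS\C$ for the sets of basic silting objects, SMCs and $d$-SMSs, all up to isomorphism.

\begin{Thm}[{\cite[Theorem 1.2]{IJ}}; Theorem \ref{thm:main}]\label{thm:B}
There are bijections
\[(\silt\D)\cap\D^{[1-d,0]}\xrightarrow{\ P\mapsto P^*\ }(\SMC\D)\cap\F\xrightarrow{\ \pi\ }\dSMS\C .\]
\end{Thm}

Here $P^*$ is the basis dual to $P$, in the sense of Theorem \ref{thm:C} below.

\begin{Ex}
In type $A_2$, the indecomposable objects of $\D$ can be labelled $X_a$ $(a\in\Z)$ so that $X_0,X_1,X_2$ are the modules, $\nu X_a=X_{a+1}$ and $X_a[1]=X_{a+3}$. The silting objects and their duals are
\[P=X_a\oplus X_{a+3t+1},\qquad P^*=\{X_a,X_{a+3t+2}\}\qquad(a\in\Z,\ t\ge0).\]
The indecomposables of $\D^{[1-d,0]}$ are $X_0,\dots,X_{3d-1}$, and those of $\F$ are $X_0,\dots,X_{3d}$. So $P\in\D^{[1-d,0]}$ and $P^*\subset\F$ both mean $0\le a\le3(d-t)-2$. There are $d(3d+1)/2=C_d^+(A_2)$ such pairs $(a,t)$.
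\end{Ex}

\subsection{Dual exceptional sequences}\label{sec:intro2}
The proof in \cite{IJ} has three general ingredients. The first bijection of Theorem \ref{thm:B} is obtained by refining the silting-$t$-structure correspondence of Koenig and Yang \cite{KY}. The image of an SMC is shown to be a Calabi--Yau configuration, and then a $d$-SMS by a criterion involving functorial finiteness \cite[Proposition 2.13]{CSP}. The lift of a $d$-SMS is shown to generate $\D$ by means of a torsion pair \cite[Proposition 2.3]{IY}. The extension of the second bijection to acyclic quivers in \cite{CSPP} also depends on functorial finiteness.

We replace all three ingredients by Lemma \ref{lem:GS}, which orthogonalizes an exceptional sequence and expands every object in the resulting dual basis. Its first consequence is the following, where $\Filt$ denotes extension closure.

\begin{Thm}[Theorem \ref{thm:dual}]\label{thm:C}
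Let $P=\bigoplus_iP_i$ be a basic silting object, with each $P_i$ indecomposable. For each $i$ there is a unique indecomposable $S_i$ such that $\Hom(P_j[m],S_i)=0$ for all $(j,m)\ne(i,0)$. The map $P\mapsto P^*:=\{S_i\}_i$ is a bijection $\silt\D\to\SMC\D$, and $S=P^*$ satisfies
\[\Filt P[\Z_{\ge0}]=\Filt S[\Z_{\ge0}],\qquad \Filt\nu P[\Z_{\le0}]=\Filt S[\Z_{\le0}].\]
\end{Thm}

These two equalities give the first bijection of Theorem \ref{thm:B} at once. The main point of the second is that $\pi S$ generates $\C$ within $d$ consecutive shifts. We see this from a single triangle $K_i\to P_i\to S_i\to K_i[1]$ and the isomorphism $P_i[-1]\cong\nu P_i[d-1]$ in $\C$ (Proposition \ref{prop:down}).

Several ideas used here are not new. Dual exceptional sequences and the associated filtrations go back to \cite{GR,B}. Buan, Reiten and Thomas \cite{BRT2} used the braid group action on exceptional sequences to match silting objects with $\Hom_{\le0}$-configurations, and the idea of deducing bijectivity from a double dual is theirs. The appendix of \cite{IJ} treats SMCs in the same way, but \cite{IJ} appeals to \cite{KY} to order an SMC into an exceptional sequence. Here this ordering comes from directedness, no braid relations occur, and one argument (Lemma \ref{lem:sign}) handles both directions of the correspondence. Formula \eqref{eq:hom} and the orthogonality test in Proposition \ref{prop:up} are taken from \cite[Section 3.2]{IJ}; we include their proofs. Proposition \ref{prop:down} is modelled on the simple modules of a self-injective algebra \cite{KL} or dg algebra \cite{J}; see also \cite{Zh} for a related condition on syzygies.

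Our proof of Theorem \ref{thm:B} uses only the standard facts recalled in Section \ref{sec:pre}. It relies on the Dynkin hypothesis, so it does not give the more general forms of the two bijections found in \cite{IJ,CSPP}. Theorem \ref{thm:A} is then deduced as in \cite{IJ}, from known results on $\Delta^d(\Phi)$.

\section{Preliminaries}\label{sec:pre}

Subcategories are full and closed under isomorphisms. For classes $\X,\Y$ of objects in a triangulated category, $\X*\Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. This operation is associative. We write $\Filt\X$ for the closure of $\X\cup\{0\}$ under extensions, and $\thick\X$ for the thick subcategory generated by $\X$. For $J\subset\Z$ we put $\X[J]:=\{X[m]\mid X\in\X,\ m\in J\}$. An unadorned $\Hom$ or $\End$ is taken in $\D$.

\begin{Def}\label{def:silt}
An object $P\in\D$ is \emph{silting} if $\Hom(P,P[m])=0$ for $m>0$ and $\thick P=\D$. We identify a basic silting object with the set of its indecomposable summands.
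\end{Def}

\begin{Def}\label{def:sm}
A set $S$ of objects is a \emph{semibrick} if its members have division rings as endomorphism rings and there are no nonzero morphisms between distinct members.
\begin{enumerate}[\rm(1)]
\item A semibrick $S$ in $\D$ is an \emph{SMC} if $\Hom(X[m],Y)=0$ for all $X,Y\in S$ and $m>0$, and $\thick S=\D$.
\item A semibrick $S$ in $\C$ is a \emph{$d$-SMS} if $\Hom_\C(X[m],Y)=0$ for all $X,Y\in S$ and $0<m<d$, and $\C=\Filt\{X[-m]\mid X\in S,\ 0\le m<d\}$.
\end{enumerate}
\end{Def}

We write $\ind$ for the set of isomorphism classes of indecomposable objects. We need two classical facts about the Krull--Schmidt category $\D$; see \cite{DR,H} and \cite[Chapter VIII]{ARS}.
\begin{enumerate}
\item[(D1)] Each indecomposable object is $M[s]$ for a module $M$ and an integer $s$, which we call its \emph{level}. A nonzero morphism between indecomposables raises the level by $0$ or $1$, and so does $\nu$. There is a natural isomorphism $\Hom(X,\nu Y)\cong D\Hom(Y,X)$.
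\item[(D2)] The indecomposable modules form a finite list $M_1,\dots,M_N$ such that each $\End(M_a)$ is a division ring, $\Hom(M_a,M_b)=0$ for $a>b$, and $\Ext^1_H(M_a,M_b)=0$ for $a\le b$.
\end{enumerate}
Put $\Hom^\bullet(X,Y):=\bigoplus_{m\in\Z}\Hom(X[m],Y)$. This space is finite-dimensional, and
\begin{equation}\label{eq:exc}
\Hom^\bullet(X,X)=\End(X)\ \text{ is a division ring for each }X\in\ind\D.
\end{equation}
For a subset $E\subset\ind\D$ define
\[\deg E:=\{m\in\Z\mid\Hom(X[m],Y)\ne0\text{ for some }X\ne Y\text{ in }E\}.\]
By \eqref{eq:exc}, if $\thick E=\D$, then
\begin{equation}\label{eq:deg}
E\text{ is silting}\iff\deg E\subset\Z_{\ge0},\qquad E\text{ is an SMC}\iff\deg E\subset\Z_{<0}.
\end{equation}

\begin{Def}
A sequence $E=(E_1,\dots,E_r)$ in $\ind\D$ is \emph{exceptional} if $\Hom^\bullet(E_i,E_j)=0$ for $i>j$. We put $E^\perp:=\{Z\in\D\mid\Hom^\bullet(E_i,Z)=0\text{ for all }i\}$, and call $E$ \emph{complete} if $E^\perp=0$.
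\end{Def}

Note that $\thick E=\D$ implies $E^\perp=0$.

\begin{Lem}\label{lem:order}
Let $E\subset\ind\D$. If $\deg E\subset\Z_{\ge0}$ or $\deg E\subset\Z_{<0}$, then $E$ is finite and can be ordered into an exceptional sequence.
\end{Lem}

\begin{proof}
If $E$ contained $X$ and $X[m]$ with $m\ne0$, then $\deg E$ would contain $m$ and $-m$. So $E$ is finite by (D2). Order the objects $M_a[s]$ lexicographically by $(s,a)$. For $X<Y$, (D1) and (D2) give
\[\Hom(Y[m],X)=0\quad(m\ge0),\qquad\Hom(X[m],Y)=0\quad(m<0).\]
Hence the increasing order is exceptional in the first case, and the decreasing order in the second.
\end{proof}

Finally we recall the description of $\C$ from \cite{K} and \cite[Section 1]{BMRRT}. It has the same objects as $\D$, with
\[\Hom_\C(X,Y)=\bigoplus_{a\in\Z}\Hom(X,F^aY).\]
It is Krull--Schmidt, and $\ind\C$ is the set of $F$-orbits in $\ind\D$. By (D1), $F$ raises the level by $d$ or $d+1$. An indecomposable $X$ lies in $\F=\D^{\le0}\cap F\D^{\ge1}$ exactly when $X$ has level $\ge0$ and $F^{-1}X$ has level $<0$. Thus $\F$ contains $\modu H$, its indecomposables have levels in $[0,d]$, and
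\begin{equation}\label{eq:fund}
\pi\colon\ind\F\to\ind\C\ \text{ is a bijection of finite sets.}
\end{equation}

\section{Proof of the main theorems}

\subsection{Dual exceptional sequences}
We begin with the Gram--Schmidt process. The object $E_i^*$ below is what remains of $E_i$ after its components along $E_1^*,\dots,E_{i-1}^*$ have been removed.

\begin{Lem}\label{lem:GS}
For an exceptional sequence $E=(E_1,\dots,E_r)$ there are triangles
\begin{equation}\label{eq:tri}
K_i\to E_i\xrightarrow{p_i}E_i^*\to K_i[1]\qquad(1\le i\le r)
\end{equation}
with the following properties.
\begin{enumerate}[\rm(1)]
\item $K_i\in\Filt\{E_j^*[m]\mid j<i,\ \Hom(E_j[m],E_i)\ne0\}$.
\item $\Hom^\bullet(E_j,E_i^*)=0$ for $j\ne i$, and $p_i$ induces an isomorphism $\End(E_i)\cong\Hom^\bullet(E_i,E_i^*)$.
\item Every $X\in\D$ lies in $\bigl(\Filt\{E_j^*[m]\mid\Hom(E_j[m],X)\ne0\}\bigr)*E^\perp$.
\end{enumerate}
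\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose the triangles have been constructed for $(E_1,\dots,E_{r-1})$, and put $\T:=\thick\{E_1,\dots,E_{r-1}\}$. Then $\Hom^\bullet(E_r,\T)=0$, and $E_1^*,\dots,E_{r-1}^*\in\T$ by (1) and \eqref{eq:tri}.

Define the $r$-th triangle by applying (3) for the shorter sequence to $X=E_r$. Then (1) holds, and $\Hom^\bullet(E_j,E_r^*)=0$ for $j<r$. The rest of (2) follows from \eqref{eq:exc}, since $\Hom^\bullet(E_r,-)$ annihilates $K_r$ and $E_1^*,\dots,E_{r-1}^*$.

To prove (3), take the triangle $Y\to X\to X'\to Y[1]$ given by (3) for the shorter sequence. As $Y,K_r\in\T$ and $\Hom^\bullet(\T,X')=0$, we have
\[\Hom^\bullet(E_r,X)\cong\Hom^\bullet(E_r,X')\cong\Hom^\bullet(E_r^*,X').\]
Choose a homogeneous basis of the middle term over the division ring $\End(E_r)$. Its members have the form $f_t\circ p_r[m_t]$ with $f_t\colon E_r^*[m_t]\to X'$, and $\Hom(E_r[m_t],X)\ne0$. Form a triangle
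\[Y':=\bigoplus_tE_r^*[m_t]\xrightarrow{(f_t)}X'\to Z\to Y'[1].\]
By (2), $\Hom^\bullet(E_r,-)$ turns $(f_t)$ into an isomorphism. For $j<r$, the functor $\Hom^\bullet(E_j,-)$ annihilates both $Y'$ and $X'$. So $Z\in E^\perp$, and $X\in(Y*Y')*Z$ is the required decomposition.
\end{proof}

\begin{Prop}\label{prop:dual}
Let $E$ be a complete exceptional sequence, and $E^*:=\{E_1^*,\dots,E_r^*\}$.
\begin{enumerate}[\rm(1)]
\item Every $X\in\D$ lies in $\Filt\{E_j^*[m]\mid\Hom(E_j[m],X)\ne0\}$. In particular, $\thick E=\thick E^*=\D$.
\item $E_i^*$ is the unique indecomposable $X$ with $\Hom(E_j[m],X)=0$ for all $(j,m)\ne(i,0)$. In particular, $E^*$ does not depend on the order of $E$.
\item $(E_r^*,\dots,E_1^*)$ is a complete exceptional sequence, and $(E_i^*)^*\cong\nu E_i$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) This is Lemma \ref{lem:GS}(3), together with $E_j^*\in\thick\{E_1,\dots,E_j\}$.

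(2) The space $\bigoplus_j\Hom^\bullet(E_j,E_i^*)$ is one-dimensional over $\End(E_i)$, and by completeness every nonzero summand of $E_i^*$ contributes to it. So $E_i^*$ is indecomposable. Any $X$ as in the statement lies in $\Filt\{E_i^*\}$ by (1), and hence is a direct sum of copies of $E_i^*$ by \eqref{eq:exc}.

(3) For $j<i$ we have $\Hom^\bullet(E_j^*,E_i^*)=0$, because $E_j^*\in\thick\{E_1,\dots,E_j\}$. Completeness follows from (1). Finally, $\Hom(E_j^*[m],\nu E_i)\cong D\Hom(E_i,E_j^*[m])$ vanishes for $(j,m)\ne(i,0)$, so (2) applies.
\end{proof}

The next lemma shows that duality exchanges the two conditions in \eqref{eq:deg}.

\begin{Lem}\label{lem:sign}
Let $J$ be $\Z_{\ge0}$ or $\Z_{<0}$, and let $E$ be a complete exceptional sequence with $\deg E\subset J$. Then each $K_i$ lies in $\Filt E[J]\cap\Filt E^*[J]$, and $\deg E^*\subset\Z\setminus J$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:GS}(1), $K_i$ is filtered by objects $E_j^*[m]$ with $j<i$ and $m\in J$. Each of these lies in $E_j[m]*K_j[m+1]$. Since $J+J+1\subset J$, induction on $i$ gives $K_i\in\Filt E[J]$.

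Suppose that $\Hom(E_i^*[m],E_l^*)\ne0$ with $i\ne l$. As $\Hom^\bullet(E_i,E_l^*)=0$, the triangle \eqref{eq:tri} gives $\Hom(K_i[m+1],E_l^*)\ne0$. So $\Hom(E_j[s+m+1],E_l^*)\ne0$ for some $j$ and some $s\in J$. By Lemma \ref{lem:GS}(2), this forces $m=-1-s\notin J$.
\end{proof}

Theorem \ref{thm:C} consists of Proposition \ref{prop:dual}(2) and the following statement.

\begin{Thm}\label{thm:dual}
The map $P\mapsto P^*$ is a bijection $\silt\D\to\SMC\D$, and $S=P^*$ satisfies
\begin{equation}\label{eq:filt}
\Filt P[\Z_{\ge0}]=\Filt S[\Z_{\ge0}],\qquad \Filt\nu P[\Z_{\le0}]=\Filt S[\Z_{\le0}].
\end{equation}
\end{Thm}

\begin{proof}
By Lemma \ref{lem:order}, silting objects and SMCs can be ordered into complete exceptional sequences. By \eqref{eq:deg}, Proposition \ref{prop:dual} and Lemma \ref{lem:sign}, $E\mapsto E^*$ gives maps $\silt\D\to\SMC\D$ and $\SMC\D\to\silt\D$. Both composites are induced by the autoequivalence $\nu$, so both maps are bijective.

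For $E=P$, Lemma \ref{lem:sign} places $K_i$ and $K_i[1]$ in both sides of the first equality in \eqref{eq:filt}. The triangles \eqref{eq:tri} then show that each side contains the generators of the other. The same argument for $E=S$ and $E^*=\nu P$ gives the second equality.
\end{proof}

\subsection{Simple-minded systems}
We first compare the orthogonality conditions in $\D$ and in $\C$.

\begin{Lem}\label{lem:hom}
For $X,Y\in\ind\F$ and $0\le m\le d$ we have
\begin{equation}\label{eq:hom}
\Hom_\C(X[m],Y)\cong\Hom(X[m],Y)\oplus D\Hom(Y[d-m],X).
\end{equation}
Consequently, a subset $S\subset\ind\F$ satisfies $\deg S\subset\Z_{<0}$ if and only if $\pi S$ is a semibrick with $\Hom_\C(X[m],Y)=0$ for all $X,Y\in S$ and $0<m<d$.
\end{Lem}

\begin{proof}
For $a<0$ the object $F^aY$ has negative level, so $\Hom(X[m],F^aY)=0$. By Serre duality,
\[\Hom(X[m],F^aY)\cong D\Hom(Y[d-m],F^{1-a}X),\]
which vanishes for $a>1$ for the same reason. The terms $a=0,1$ give \eqref{eq:hom}.

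For $X=Y$, the conditions on $\pi S$ always hold, by \eqref{eq:exc} and \eqref{eq:hom}. For distinct members, they say that $\Hom(X[m],Y)=0$ for all $X\ne Y$ in $S$ and $0\le m\le d$. The vanishing for $m>d$ is automatic, since $X$ and $Y$ have levels in $[0,d]$.
\end{proof}

It remains to compare the two generation conditions.

\begin{Prop}\label{prop:up}
If $S\subset\ind\F$ and $\pi S$ is a $d$-SMS, then $S$ is an SMC.
\end{Prop}

\begin{proof}
By Lemmas \ref{lem:hom} and \ref{lem:order}, $\deg S\subset\Z_{<0}$ and $S$ can be ordered into an exceptional sequence. By Proposition \ref{prop:dual}(1), it suffices to show $S^\perp=0$. Otherwise $S^\perp$ contains an indecomposable object, which after a shift is $\nu M$ for a module $M$. Then $\Hom^\bullet(M,Y)=0$ for all $Y\in S$ by Serre duality. For $0\le m<d$ we also have $\Hom(Y[d-m],M)=0$, as $Y[d-m]$ has positive level. So $\Hom_\C(M,Y[-m])=0$ by \eqref{eq:hom}. The objects $Y[-m]$ generate $\C$ under extensions, so $\End_\C(M)=0$, a contradiction.
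\end{proof}

\begin{Prop}\label{prop:down}
Let $P\in\D^{[1-d,0]}$ be a basic silting object and $S=P^*$. Then the subcategory $\E:=\Filt\{\pi X[m]\mid X\in S,\ 0\le m<d\}$ is the whole of $\C$.
\end{Prop}

\begin{proof}
Order $P$ into an exceptional sequence $(P_i)_i$, and write $S_i:=P_i^*$. Since $P$ is silting and its summands have levels in $[0,d-1]$, the space $\Hom(P_j[m],P_i)$ vanishes unless $0\le m<d$. The same is then true of
\[\Hom(P_j[m],\nu P_i[d-1])\cong D\Hom(P_i[d-1-m],P_j).\]
So $K_i\in\E$ by Lemma \ref{lem:GS}(1), and $\nu P_i[d-1]\in\E$ by Proposition \ref{prop:dual}(1), where we omit the triangle functor $\pi$ from the notation. In $\C$ we have $P_i[-1]\cong FP_i[-1]=\nu P_i[d-1]$. Hence the triangle
\[P_i[-1]\to S_i[-1]\to K_i\to P_i\]
shows that $S_i[-1]\in\E$ for all $i$. Therefore $\E[-1]\subset\E$, and $S_i[m]\in\E$ for all $m\le0$. The shift permutes the finite set $\ind\C$, so in fact $S_i[m]\in\E$ for all $m\in\Z$. As $\D=\Filt S[\Z]$ by Proposition \ref{prop:dual}(1), we obtain $\E=\C$.
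\end{proof}

We can now prove the two results of Section \ref{sec:intro1}.

\begin{Thm}[Theorem \ref{thm:B}]\label{thm:main}
There are bijections
\[(\silt\D)\cap\D^{[1-d,0]}\xrightarrow{\ P\mapsto P^*\ }(\SMC\D)\cap\F\xrightarrow{\ \pi\ }\dSMS\C .\]
\end{Thm}

\begin{proof}
Let $P\in\silt\D$ and $S=P^*$. The subcategory $\D^{\le0}$ is closed under extensions and $[1]$, and $\nu\D^{\ge1-d}$ is closed under extensions and $[-1]$. So \eqref{eq:filt} gives
\[P\in\D^{\le0}\iff S\subset\D^{\le0},\qquad \nu P\in\nu\D^{\ge1-d}\iff S\subset\nu\D^{\ge1-d}.\]
Thus the bijection of Theorem \ref{thm:dual} restricts to the first map.

In particular, every SMC $S\subset\F$ is of the form considered in Proposition \ref{prop:down}. That proposition, shifted by $[1-d]$, and Lemma \ref{lem:hom} show that $\pi S$ is a $d$-SMS. The second map is injective by \eqref{eq:fund}, and surjective by \eqref{eq:fund} and Proposition \ref{prop:up}.
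\end{proof}

For the enumeration we quote three results, none of which involves $\C$ or simple-minded objects. Suppose that the valued quiver of $H$ is alternating, that is, every vertex is a sink or a source. Let $M_\beta$ be the indecomposable module with dimension vector $\beta$, let $Q_i$ be the indecomposable projective module belonging to the simple root $\alpha_i$, and put $\C_{d+1}:=\D/\nu^{-1}[d+1]$.
\begin{enumerate}[\rm(a)]
\item \cite[Theorem 5.7]{Z} The assignment $(\beta,l)\mapsto M_\beta[l-1]$, $-\alpha_i\mapsto Q_i[d]$ induces a bijection from the maximal simplices of $\Delta^d(\Phi)$ to the basic cluster tilting objects of $\C_{d+1}$.
\item \cite[Proposition 2.4]{BRT1} A basic direct sum of objects $M_\beta[l-1]$ $(1\le l\le d)$ and $Q_i[d]$ is cluster tilting in $\C_{d+1}$ if and only if it is silting in $\D$.
\item \cite[Proposition 12.4]{FR} The complex $\Delta^d(\Phi)$ has $C_d^+(W)$ positive maximal simplices.
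\end{enumerate}

\begin{Thm}[Theorem \ref{thm:A}]\label{thm:count}
The $d$-SMSs of $\C$ are in bijection with the positive maximal simplices of $\Delta^d(\Phi)$, and their number is $C_d^+(W)$.
\end{Thm}

\begin{proof}
Reflection functors give a triangle equivalence $\D^{\rm b}(\modu H')\simeq\D$, where $H'$ is an alternating hereditary algebra of the same type \cite{DR,H}. It commutes with the Serre functors, so $\C$ is also the orbit category of $\D^{\rm b}(\modu H')$ by $\nu[d]$, and the projection is a triangle functor. The proof of Theorem \ref{thm:main} uses nothing else about $\C$. We may therefore assume that $H$ is alternating.

The objects $M_\beta[l-1]$ with $1\le l\le d$ are exactly the indecomposables of $\D^{[1-d,0]}$. By (a) and (b), the positive maximal simplices correspond bijectively to $(\silt\D)\cap\D^{[1-d,0]}$. Now apply Theorem \ref{thm:main} and (c).
\end{proof}

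\begin{Rem}
In \cite{BRT1}, the generation condition for a silting object is expressed by asking for $n$ indecomposable summands. This agrees with Definition \ref{def:silt}, by Lemma \ref{lem:order} and the fact that an exceptional sequence $E$ of length $r$ is complete if and only if $r=n$. To see the latter, note that the classes $[E_i]$ are linearly independent in $K_0(\D)\cong\Z^n$, by Lemma \ref{lem:GS}(2) and the Euler form $\chi$. If $E$ is complete, then the $r$ classes $[E_i^*]$ span $K_0(\D)$, so $r=n$. If $r=n$, then an indecomposable $Z\in E^\perp$ would satisfy $\chi(Z,Z)=0$, contrary to \eqref{eq:exc}.
\end{Rem}

\begin{thebibliography}{BMRRT}

\bibitem[ARS]{ARS}
M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem[B]{B}
A. I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

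\bibitem[BMRRT]{BMRRT}
A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[BRT1]{BRT1}
A. B. Buan, I. Reiten, H. Thomas, \emph{Three kinds of mutation}, J. Algebra 339 (2011), 97--113.

\bibitem[BRT2]{BRT2}
A. B. Buan, I. Reiten, H. Thomas, \emph{From $m$-clusters to $m$-noncrossing partitions via exceptional sequences}, Math. Z. 271 (2012), 1117--1139.

\bibitem[CS]{CS}
R. Coelho Sim\~oes, \emph{Hom-configurations and noncrossing partitions}, J. Algebraic Combin. 35 (2012), 313--343.

\bibitem[CSP]{CSP}
R. Coelho Sim\~oes, D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi--Yau triangulated categories}, Trans. Amer. Math. Soc. 373 (2020), 2463--2498.

\bibitem[CSPP]{CSPP}
R. Coelho Sim\~oes, D. Pauksztello, D. Ploog, \emph{Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions}, with an appendix by R. Coelho Sim\~oes, D. Pauksztello and A. Zvonareva, Compos. Math. 158 (2022), arXiv:2004.00604.

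\bibitem[DR]{DR}
V. Dlab, C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no. 173.

\bibitem[FR]{FR}
S. Fomin, N. Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. 2005, no. 44, 2709--2757.

\bibitem[GR]{GR}
A. L. Gorodentsev, A. N. Rudakov, \emph{Exceptional vector bundles on projective spaces}, Duke Math. J. 54 (1987), 115--130.

\bibitem[H]{H}
D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[IJ]{IJ}
O. Iyama, H. Jin, \emph{Positive Fuss--Catalan numbers and simple-minded systems in negative Calabi--Yau categories}, Int. Math. Res. Not. (2023), arXiv:2002.09952.

\bibitem[IY]{IY}
O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008), 117--168.

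\bibitem[J]{J}
H. Jin, \emph{Cohen--Macaulay differential graded modules and negative Calabi--Yau configurations}, Adv. Math. 374 (2020), arXiv:1812.03737.

\bibitem[K]{K}
B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.

\bibitem[KL]{KL}
S. Koenig, Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. 63 (2012), 653--674.

\bibitem[KY]{KY}
S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem[T]{T}
H. Thomas, \emph{Defining an $m$-cluster category}, J. Algebra 318 (2007), 37--46.

\bibitem[Zh]{Zh}
Z. Zhang, \emph{A note on simple-minded systems and weakly simple-minded systems over self-injective algebras}, arXiv:2606.21881.

\bibitem[Z]{Z}
B. Zhu, \emph{Generalized cluster complexes via quiver representations}, J. Algebraic Combin. 27 (2008), 35--54.

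\end{thebibliography}
\end{document}
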